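# UNIVERSAL DIVISION RINGS OF FRACTIONS OVER ORDERED GROUPS AND GROUP EXTENSIONS

Claude

*Autonomous unpublished manuscript*

In characteristic zero, we prove that the Malcev–Neumann division ring of fractions of an ordered group is universal whenever the conjugates of each convex subgroup form a scattered chain. We also prove, in the same characteristic, that universality of Hughes-free division rings is preserved by extensions with residually torsion-free nilpotent kernel. The second statement fails in every positive characteristic, already for abelian-by-free groups. Applications to $L^2$-Betti numbers are given.

## § 1. Introduction

Malcev [1] and Neumann [2] embedded the group algebra of an ordered group in a division ring of formal series. For free groups, Lewin [3] showed that the division subring generated by the group algebra is universal in the sense of Cohn [4]. This paper studies how far that property extends to other ordered groups and to group extensions.

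Throughout, $E$ is a division ring, $E[G]$ is the group ring of $G$, and $E*G$ is an arbitrary crossed product. An *ordered group* carries a linear order invariant on both sides. A *division ring of fractions* of a ring $R$ is a division ring that contains $R$ and is generated by it. It is *universal* if, for each matrix $A$ over $R$, the rank of $A$ over it is at least the rank of $\varphi(A)$ for every homomorphism $\varphi$ from $R$ to a division ring. A group is *locally indicable* if each of its non-trivial finitely generated subgroups maps onto $\mathbb Z$. A chain is *scattered* if it contains no copy of the ordered set $\mathbb Q$.

For locally indicable $G$, the natural candidate for the universal division ring is the Hughes-free one [5] (Definition 1). The group is called a *Lewin group* if this ring exists and is universal for all crossed products. Jaikin-Zapirain [6, Conjecture 1] conjectured that all locally indicable groups are Lewin. He proved this for amenable, residually torsion-free nilpotent, and free-by-cyclic groups. He also treated group rings of residually (locally indicable and amenable) groups, and extensions with amenable quotient. Sánchez-Peralta [7] added the locally indicable 3-manifold groups and deduced a solution of Simon's problem on knot genus. On the existence part of the conjecture, see [8]–[10].

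Below we obtain two results in characteristic zero. Universality holds for ordered groups whose conjugacy classes of convex subgroups are scattered (Theorem 3). It also passes from $G/N$ to $G$ when $N$ is residually torsion-free nilpotent, with no amenability assumption (Theorem 4).

Unlike the universality results quoted above, the second of these depends on the characteristic. For each prime $p$ we give a finitely generated abelian-by-free group whose group ring has a universal division ring of fractions in characteristic zero and none in characteristic $p$ (Theorem 5). In particular, none of the earlier results covers this group. Theorems 4 and 5 together settle the extension problem for residually torsion-free nilpotent kernels. The problem for *all* ordered groups is not settled here (see Example 2 and Remark 2).

The counting formula for our index comes from Mirotin's work [11] on Toeplitz operators over ordered abelian groups. There the index of a positive character $\chi$ is the count $\#(T\setminus\chi T)$, where $T$ is the positive cone. For a linear order, the characters with an index form a convex subgroup that is trivial or isomorphic to $\mathbb Z$, and on it the count governs the Toeplitz operators. We apply this count to the chain of conjugates of a subgroup. The resulting index lets us replace a matrix by its Toeplitz sections, which are defined over a smaller group.

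## § 2. Ranks and Toeplitz matrices over locally indicable groups

Let $\mathcal D$ be a division ring of fractions of $E*G$. For $U\le G$, let $\mathcal D_U$ be the division subring generated by $E*U$.

**Definition 1.** Let $G$ be locally indicable. The ring $\mathcal D$ is *Hughes-free* if, whenever $H\le G$ is finitely generated, $U\lhd H$ and $H/U=\langle tU\rangle\cong\mathbb Z$, the powers of $t$ are left linearly independent over $\mathcal D_U$. We call $G$ *embeddable* if every crossed product $E*G$ has such a ring.

We use the following published results.

**(H1)** [5] The Hughes-free ring is unique up to isomorphism over $E*G$. We denote it by $\mathcal D(E*G)$. An ordered group is embeddable, and $\mathcal D(E*G)$ is then the division subring generated by $E*G$ in the Malcev–Neumann series ring.

**(H2)** [12, Corollary 8.3] In $\mathcal D(E*G)$, representatives of distinct right cosets of any subgroup $U$ are left linearly independent over $\mathcal D_U$.

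**(H3)** [13] An extension of an embeddable group by an embeddable group is embeddable.

Write $\operatorname{rk}_G A$ for the rank over $\mathcal D(E[G])$ of a matrix $A$ over $E[G]$. If $Q$ is a quotient of $G$, then $\operatorname{rk}_QA$ is the rank of the image of $A$. In particular, $\operatorname{rk}_1A$ is the rank of the augmentation of $A$.

**(H4)** [6, Theorem 1.2] Let $H$ be finitely generated, and let the normal subgroups $N_i$ converge to $N$, in the sense that their indicator functions converge pointwise. If all $H/N_i$ are locally indicable and all $\mathcal D(E[H/N_i])$ exist, then the same holds for $H/N$, and $\operatorname{rk}_{H/N}A=\lim_i\operatorname{rk}_{H/N_i}A$ for each matrix $A$ over $E[H]$.

By (H1), $\mathcal D_U=\mathcal D(E*U)$. Hence ranks do not change when the group is enlarged.

If $N\lhd G$, then by (H2) the subring generated by $\mathcal D_N$ and $G$ is a crossed product $\mathcal D_N*(G/N)$, and $\mathcal D(E*G)$ is Hughes-free over it. Thus, for embeddable $N$ and $G/N$,
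$$
\mathcal D(E*G)=\mathcal D\bigl(\mathcal D(E*N)*(G/N)\bigr).\tag{2.1}
$$

**Definition 2.** An embeddable group $G$ is *$0$-Lewin* if $\mathcal D(E*G)$ is universal for every crossed product with $\operatorname{char}E=0$.

The next lemma uses a familiar twisting argument (compare [14]).

**Lemma 1.** *An embeddable group $G$ is $0$-Lewin if and only if $\operatorname{rk}_GA\ge\operatorname{rk}_1A$ for every division ring $D$ of characteristic zero and every matrix $A$ over $D[G]$.*

Proof. Necessity follows by applying universality to the augmentation.

For sufficiency, let $\varphi:E*G\to D$ be a homomorphism to a division ring, where $\operatorname{char}E=0$. Then $\operatorname{char}D=0$. If $u_g$ $(g\in G)$ is the standard basis of $E*G$, the formula $\Phi(eu_g)=\varphi(eu_g)\,g$ defines an embedding $E*G\to D[G]$.

Take $H,U,t$ as in Definition 1. The division ring generated by $\Phi(E*U)$ lies in $\mathcal D(D[U])$, while $\Phi(u_t)^k\in D^\times t^k$. So the division ring generated by $\Phi(E*G)$ in $\mathcal D(D[G])$ is Hughes-free. By (H1), the rank of a matrix $A$ over $\mathcal D(E*G)$ equals $\operatorname{rk}_G\Phi(A)$. This is at least $\operatorname{rk}_1\Phi(A)$, which is the rank of $\varphi(A)$.

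**Definition 3.** Let $\psi:H\to\mathbb Z$ be an epimorphism with kernel $K$, and let $\psi(t)=1$. Write a matrix over $E[H]$ as $A=\sum_{|j|\le d}A_jt^j$, with $A_j$ over $E[K]$, and put $A_j=0$ for $|j|>d$. Its $k$-th *Toeplitz section* is the block matrix over $E[K]$
$$
T_k(A)=\bigl(t^iA_{j-i}t^{-i}\bigr)_{0\le i<k,\ -d\le j<k+d}.
$$

The following formula is a form of the natural extension of rank used in [6] and [8]. We include its proof.

**Lemma 2.** *If $H$ is finitely generated and $\mathcal D(E[H])$ exists, then*
$$
\operatorname{rk}_KT_k(A)=k\operatorname{rk}_HA+O(1)\qquad(k\to\infty).
$$

Proof. The subring $R$ generated by $\mathcal D_K$ and $t^{\pm1}$ is a skew Laurent polynomial ring, so it is left and right Euclidean. Hence $A=U\Delta V$, where $U$ and $V$ are invertible over $R$, and $\Delta$ is diagonal with $r=\operatorname{rk}_HA$ non-zero entries.

Let $P[a,b)$ be the left $\mathcal D_K$-space of rows over $R$ involving only the powers $t^i$ with $a\le i<b$. Then
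$$
\operatorname{rk}_KT_k(A)=\dim P[0,k)A=\dim P[0,k)U\Delta .
$$
Let $c$ bound the absolute values of the exponents in $U$ and $U^{-1}$. For $k\ge 2c$,
$$
P[c,k-c)\subseteq P[0,k)U\subseteq P[-c,k+c).
$$
The assertion follows because $\dim P[a,b)\Delta=r(b-a)$.

**Theorem 1.** *Let $W$ be a torsion-free abelian normal subgroup of $\Gamma$, let $Q=\Gamma/W$ be embeddable, and let $\operatorname{char}E=0$. Then $\operatorname{rk}_\Gamma A\ge\operatorname{rk}_QA$ for every matrix $A$ over $E[\Gamma]$.*

Proof. The Kaloujnine–Krasner embedding places $\Gamma$ in $V\rtimes Q$, where $V=(W\otimes\mathbb Q)^Q$, compatibly with the projections to $Q$. The larger group is embeddable by (H3). We may therefore assume that $\Gamma=V\rtimes Q$, with $V$ a vector space over $\mathbb Q$.

The group ring $E[V]$ and the polynomial ring $E\otimes_{\mathbb Q}\operatorname{Sym}V$ are Ore domains. Let $L$ and $L_0$ be their respective division rings of fractions. The group $Q$ acts on both. Put $\mathcal F=\mathcal D(L_0\rtimes Q)$, let $\lambda$ be a central variable, and define a ring homomorphism
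$$
\theta:E[\Gamma]\to\mathcal F[[\lambda]],\qquad 
\theta(e\,vq)=e\exp(\lambda v)\,q\qquad(e\in E,\ v\in V,\ q\in Q).
$$

Suppose that $\sum_ie_i\exp(\lambda v_i)=0$ with distinct $v_i$. Then $\sum_i e_iv_i^k=0$ for all $k\ge0$. The $v_i$ are central in $L_0$, so the Vandermonde determinant shows that all $e_i$ vanish. Thus $\theta$ is injective on $E[V]$. It therefore extends to an embedding $L\to L_0((\lambda))$, and then to a homomorphism $L\rtimes Q\to\mathcal F((\lambda))$.

For $U\le Q$, the division ring generated by $\theta(L\rtimes U)$ lies in $\mathcal F_U((\lambda))$. Elements of $Q$ that are left independent over $\mathcal F_U$ stay independent over $\mathcal F_U((\lambda))$, as one sees by comparing coefficients of the powers of $\lambda$. Hence $\theta$ is injective on $L\rtimes Q$, and its image generates a Hughes-free division ring for $L\rtimes Q$. By (H1) and (2.1), this ring is $\mathcal D(E[\Gamma])$. Consequently $\operatorname{rk}_\Gamma A$ is the rank of $\theta(A)$.

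The constant term of $\theta(A)$ is the image of $A$ over $E[Q]$. Its rank over $\mathcal F$ is $\operatorname{rk}_QA$, since $E[Q]$ generates a Hughes-free division subring of $\mathcal F$. Finally, a square submatrix of $\theta(A)$ with invertible constant term is invertible.

## § 3. The index and the comparison of ranks

To pass from a single abelian factor to a chain of arbitrary order type, we first need an index. The following lemma is close to Morel's description of transitive scattered chains [15].

**Lemma 3.** *Let a finitely generated group $H$ act transitively, preserving the order, on a scattered chain $O$ with more than one element. Then $O$ has an $H$-invariant partition into convex blocks $O_k$ $(k\in\mathbb Z)$, ordered as the integers.*

Proof. Consider the $H$-invariant equivalence relations on $O$ that have convex classes and more than one class. Equality is one of them.

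Fix $o\in O$ and a finite generating set of $H$. An invariant relation has just one class exactly when it identifies $o$ with $so$ for every generator $s$. So the union of a chain of our relations still has more than one class. By Zorn's lemma there is a maximal one.

The corresponding quotient chain $\bar O$ is scattered and has at least two elements, so it contains two consecutive elements. Identify two points of $\bar O$ if only finitely many points lie between them. This relation is invariant, has convex classes, and differs from equality. By maximality it has only one class. By transitivity $\bar O$ has no endpoints. Hence $\bar O\cong\mathbb Z$.

**Definition 4.** In the situation of Lemma 3, let $T=\{O_k:k\ge0\}$. Following [11], define the *index* of $h\in H$ by
$$
\operatorname{ind}h=\#(T\setminus hT)-\#(hT\setminus T).
$$

Thus $hO_k=O_{k+\operatorname{ind}h}$, and $\operatorname{ind}$ is an epimorphism onto $\mathbb Z$.

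For a subgroup $B$ of $G$, let $G_B$ be its normalizer.

**Definition 5.** Let $N\lhd G$. A chain $\mathcal C$ of subgroups of $N$ is an *admissible series* for $(G,N)$ if:

1) it contains $1$ and $N$, and is closed under unions and intersections of non-empty subfamilies and under conjugation by $G$;

2) $C/B$ is torsion-free abelian whenever $B<C$ are consecutive in $\mathcal C$;

3) $G_B/B$ is embeddable for every $B\in\mathcal C$;

4) the $G$-conjugates of each member form a scattered chain.

Conjugation acts on $\mathcal C$ by order automorphisms. So consecutive members have the same normalizer, and the quotient in 2) is defined.

Fix an admissible series and a division ring $E$ of characteristic zero. For $H\le G$, let $\mathcal C^H$ consist of the members normalized by $H$. This subchain is also closed under unions and intersections. For $B\in\mathcal C^H$ and a matrix $A$ over $E[H]$, put
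$$
r_B(A)=\operatorname{rk}_{G_B/B}A=\operatorname{rk}_{H/(H\cap B)}A .
$$

Call a triple $(H,B,C)$ *bad* if $H$ is finitely generated, $B<C$ belong to $\mathcal C^H$, and $r_B(A)<r_C(A)$ for some matrix $A$ over $E[H]$. Call a bad triple *reduced* if $B$ and $C$ are consecutive in $\mathcal C^H$.

**Lemma 4.** *For every bad triple $(H,B,C)$ there is a reduced bad triple $(H,B',C')$ with $B\le B'<C'\le C$.*

Proof. Fix $A$ with $r_B(A)<r_C(A)$. Let $U$ be the union or the intersection of a non-empty family $\mathcal S\subseteq\mathcal C^H$. Since $H$ is countable, $H\cap U$ is the limit of $H\cap S_i$ for a monotone sequence $S_i\in\mathcal S$. Ranks are integers, so (H4) gives
$$
r_U(A)=r_S(A)\quad\text{for some }S\in\mathcal S.\tag{3.1}
$$

Let $B'$ be the union of all $S\in\mathcal C^H$ with $B\le S\le C$ and $r_S(A)\le r_B(A)$. By (3.1), $r_{B'}(A)\le r_B(A)$, and so $B'<C$.

Let $C'$ be the intersection of all $S\in\mathcal C^H$ with $B'<S\le C$. Each of these satisfies $r_S(A)>r_B(A)$, so $r_{C'}(A)>r_B(A)$ by (3.1). Thus $C'\ne B'$, and $(H,B',C')$ is as required.

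**Lemma 5.** *For every reduced bad triple $(H,B,C)$ there are a reduced bad triple $(H',B',C')$ and an element $g\in H$ such that*
$$
B\le B'<C'<gB'g^{-1}<gC'g^{-1}\le C.\tag{3.2}
$$

Proof. If $B$ and $C$ were consecutive in $\mathcal C$, Theorem 1 applied to $G_B/B$ and $C/B$ would show that the triple is not bad.So there is $S\in\mathcal C$ with $B<S<C$. Since the triple is reduced, the $H$-orbit $O$ of $S$ has more than one element, its union is $C$, and its intersection is $B$. It is scattered, so Lemma 3 provides blocks $O_k$ and an index.

Let $S_k\in\mathcal C$ be the union of the subgroups in $O_k$. Then
$$
S_k\le S_{k+1},\qquad hS_kh^{-1}=S_{k+\operatorname{ind}h},\qquad 
\bigcap_kS_k=B,\qquad\bigcup_kS_k=C.\tag{3.3}
$$
For the intersection, note that $S_k$ is contained in every member of $O_{k+1}$. The inclusions $S_k\le S_{k+1}$ are strict, since otherwise conjugation would make all the $S_k$ equal.

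An element of $H\cap C$ belongs to some $S_k$. It therefore normalizes $S_k$ and has index zero. Thus the index factors through both $H/(H\cap B)$ and $H/(H\cap C)$.

Choose $A$ with $r_B(A)<r_C(A)$, and form its Toeplitz sections with respect to $\psi=\operatorname{ind}$. Lemma 2, applied to these two quotients, gives
$$
r_C(T_n(A))-r_B(T_n(A))=n\bigl(r_C(A)-r_B(A)\bigr)+O(1).
$$
Fix $n$ for which this is positive. Let $H'\le\ker\operatorname{ind}$ be generated by the supports of the entries of $T_n(A)$. Then $(H',B,C)$ is bad. By Lemma 4 there is a reduced bad triple $(H',B',C')$ with $B\le B'<C'\le C$.

All the $S_k$ belong to $\mathcal C^{H'}$, so none lies strictly between $B'$ and $C'$. Together with (3.3), this gives $S_k\le B'<C'\le S_{k+1}$ for some $k$. Now any $g\in H$ of index $2$ satisfies (3.2).

We can now prove the comparison theorem.

**Theorem 2.** *Suppose that $(G,N)$ has an admissible series and $\operatorname{char}E=0$. Then*
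$$
\operatorname{rk}_GA\ge\operatorname{rk}_{G/N}A
$$
*for every matrix $A$ over $E[G]$.*

Proof. Otherwise $(H,1,N)$ is bad for some finitely generated $H$. Lemmas 4 and 5 then produce closed intervals $I_j=[B_j,C_j]$ of $\mathcal C$ and elements $g_j\in G$ $(j\ge0)$ such that
$$
I_{j+1}\subseteq I_j,\qquad g_j\cdot I_{j+1}\subseteq I_j,\qquad I_{j+1}<g_j\cdot I_{j+1}.\tag{3.4}
$$
Here the dot denotes conjugation. The subgroup $U=\bigcup_jB_j$ belongs to every $I_j$.

For a finitely supported sequence $\varepsilon=(\varepsilon_0,\varepsilon_1,\dots)$ of zeros and ones, put
$$
U_\varepsilon=(g_0^{\varepsilon_0}g_1^{\varepsilon_1}\cdots)\cdot U .
$$
By the inclusions in (3.4), $(g_j^{\varepsilon_j}g_{j+1}^{\varepsilon_{j+1}}\cdots)\cdot U\in I_j$ for every $j$. Suppose that $\varepsilon$ and $\delta$ first differ at $j$, with $\varepsilon_j=0$. The last relation in (3.4) then gives $U_\varepsilon<U_\delta$.

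Hence the conjugates of $U$ contain a copy of the dyadic rationals in $[0,1)$. This contradicts condition 4) of Definition 5.

REMARK 1. The chain $\mathcal C$ itself need not be scattered. If its members are normal in $G$, it may have any order type. The hypothesis on the characteristic was used only through Theorem 1.

## § 4. Universality and its dependence on the characteristic

We first apply the comparison theorem to ordered groups.

**Theorem 3.** *Let $G$ be an ordered group in which the conjugates of each convex subgroup form a scattered chain. If $\operatorname{char}E=0$, then for every crossed product $E*G$ the division ring that it generates in the Malcev–Neumann series ring is its universal division ring of fractions.*

Proof. The convex subgroups form a chain satisfying condition 1) of Definition 5 with $N=G$. The quotient of two consecutive members is Archimedean, hence torsion-free abelian by Hölder's theorem (see [16]). Each $G_B/B$ is ordered, hence embeddable. Condition 4) is the hypothesis. It remains to apply Theorem 2, Lemma 1 and (H1).

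**Corollary 1.** *An ordered group is $0$-Lewin if all its convex subgroups are normal, or if it has fewer than continuum many convex subgroups.*

Proof. The first case is immediate. In the second, a copy of $\mathbb Q$ in the chain would give continuum many convex subgroups by taking unions over cuts.

**Corollary 2.** *A group having a central series, of any order type, with torsion-free factors is $0$-Lewin.*

Proof. Order each factor, and call an element positive if its image in the factor that contains it is positive. Since the factors are central, this orders the group and its quotients by the terms of the series. So the series is admissible.

**Example 1.** Let $G=\mathbb Z\wr\mathbb Z$, with $ta_it^{-1}=a_{i+1}$. Order it first by the exponent of $t$ and then by the last non-zero coordinate in the base. The convex subgroups $S_k=\langle a_i:i\le k\rangle$ form a conjugacy class of type $\mathbb Z$. The index of Definition 4 is the exponent of $t$.

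**Example 2.** Order Thompson's group $F$ by the first slope different from $1$. The subgroups fixing $[0,a]$ pointwise, for dyadic $a\in(0,1)$, form a conjugacy class of convex subgroups of type $\mathbb Q$. Theorem 3 does not apply to this order, and we do not know whether $F$ is $0$-Lewin.

We turn to extensions.

**Theorem 4.** *Let $N$ be a residually torsion-free nilpotent normal subgroup of $G$. If $G/N$ is $0$-Lewin, then so is $G$.*

Proof. Let $N_i$ be the inverse image in $N$ of the torsion subgroup of $N/\gamma_i(N)$. These subgroups are normal in $G$, their intersection is trivial, and the factors $N_i/N_{i+1}$ are torsion-free abelian.

The groups $N$ and $N/N_i$ are orderable, as in Corollary 2. Hence $G$ and $G/N_i$ are embeddable by (H3). So the $N_i$, together with $1$, form an admissible series for $(G,N)$. In characteristic zero, Theorem 2 and the hypothesis give
$$
\operatorname{rk}_GA\ge\operatorname{rk}_{G/N}A\ge\operatorname{rk}_1A,
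$$
and Lemma 1 applies.

**Corollary 3.** *Suppose that $G$ has a finite series of normal subgroups with residually torsion-free nilpotent factors. Then $G$ is $0$-Lewin. In particular, this holds for all free-by-free groups and all (torsion-free abelian)-by-free groups.*

This follows by induction on the length of the series.

**Corollary 4.** *Let $X$ be a finite connected CW-complex whose fundamental group $G$ is non-trivial and satisfies the hypothesis of Theorem 3, Corollary 2 or Corollary 3. Then*
$$
b_1^{(2)}(\widetilde X)\le b_1(X)-1,\qquad b_k^{(2)}(\widetilde X)\le b_k(X)\quad(k\ge2).
$$

Proof. By [8], $L^2$-Betti numbers of complexes with locally indicable fundamental group are computed over $\mathcal D(\mathbb Q[G])$. So, if $X$ has $n_k$ cells of dimension $k$,
$$
b_k^{(2)}(\widetilde X)=n_k-\operatorname{rk}_G\partial_k-\operatorname{rk}_G\partial_{k+1}.
$$
The same formula with $\operatorname{rk}_1$ gives $b_k(X)$. Now use $\operatorname{rk}_G\ge\operatorname{rk}_1$, together with $\operatorname{rk}_G\partial_1=n_0$ and $\operatorname{rk}_1\partial_1=n_0-1$.

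For residually (locally indicable and amenable) groups, these inequalities are due to Jaikin-Zapirain [6].

In positive characteristic the situation is different. Fix a prime $p$. Let $W=\mathbb Z[1/p]^2$, with standard basis $e_1,e_2$, and put
$$
a_j=p^{-4}(e_1+je_2),\qquad j=1,\dots,4 .
$$
Each pair $a_j,e_2$ is a basis of $W$ over $\mathbb Z[1/p]$. Let the free group on $t_1,\dots,t_4$ act on $W$ by
$$
t_j:(e_1,e_2)\mapsto
\begin{cases}(e_2,a_j),&j\text{ odd},\\ (a_j,e_2),&j\text{ even},\end{cases}
$$
and let $\Gamma_p$ be the semidirect product.

The smallest invariant subgroup of $W$ containing $\mathbb Z^2$ contains $a_1$ and $a_2$, hence $p^{-4}\mathbb Z^2$. By iteration it is all of $W$. Thus $\Gamma_p$ is finitely generated. It is embeddable by (H3).

**Theorem 5.** *The ring $E[\Gamma_p]$ has a universal division ring of fractions if $\operatorname{char}E=0$, and has none if $\operatorname{char}E=p$.*

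Proof. The first assertion is contained in Corollary 3. Let $\operatorname{char}E=p$.

1) We first work in the commutative ring $\mathbb F_p[W]$. Denote the group element corresponding to $w\in W$ by $[w]$, and put
$$
\langle w\rangle=[w]-1,\qquad x=\langle e_1\rangle,\qquad y=\langle e_2\rangle .
$$
Consider the ideals
$$
\mathfrak a=(x,y),\qquad \mathfrak a_j=t_j\mathfrak at_j^{-1}=(\langle a_j\rangle,y).
$$

For $l\ne j$, write $l-j=c_{jl}p^s$ with $p\nmid c_{jl}$. Since $|l-j|\le3$, we have $s\le1$. Put
$$
v_{jl}=p^{4-s}a_l=p^{4-s}a_j+c_{jl}e_2 .
$$
The first expression gives $\langle v_{jl}\rangle=\langle a_l\rangle^{p^{4-s}}\in\mathfrak a_l^6$, because $p^{4-s}\ge8$. On $\mathbb Za_j+\mathbb Ze_2$ the map $w\mapsto\langle w\rangle$ is additive modulo $\mathfrak a_j^2$. So the second expression gives $\langle v_{jl}\rangle\equiv c_{jl}y\pmod{\mathfrak a_j^2}$.

Consequently the elements $f_j=\prod_{l\ne j}c_{jl}^{-1}\langle v_{jl}\rangle$ satisfy
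$$
f_j\equiv y^3\pmod{\mathfrak a_j^4},\qquad f_j\in\mathfrak a_l^6\quad(l\ne j).\tag{4.1}
$$

2) Let $\mathcal U$ be any division ring containing $E[\Gamma_p]$. In it put
$$
z_1=z_2=(t_1+t_2)^{-1},\qquad z_3=z_4=-(t_3+t_4)^{-1},
$$
so that
$$
t_1z_1+t_2z_2+t_3z_3+t_4z_4=0.\tag{4.2}
$$
Let $M\subseteq\mathcal U$ be the left $\mathbb F_p[\Gamma_p]$-module generated by the twelve non-zero elements
$$
x^iy^{5-i}z_1,\qquad x^iy^{5-i}z_3\qquad(0\le i\le5).\tag{4.3}
$$
Let $I$ be the augmentation ideal of $\mathbb F_p[\Gamma_p]$. For every $l$,
$$
\mathfrak a_l^6t_lz_l=t_l\mathfrak a^6z_l\subseteq IM .
$$

Fix $j$, and multiply (4.2) on the left by $\mu f_j$, where $\mu\in\mathfrak a_j^2$. By (4.1), the terms with $l\ne j$ lie in $IM$, and the remaining term is congruent to $\mu y^3t_jz_j$ modulo $IM$. Hence $\mathfrak a_j^2y^3t_jz_j\subseteq IM$. Multiplying by $t_j^{-1}$ gives
$$
\mathfrak a^2x^3z_j\subseteq IM\quad(j=1,3),\qquad 
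\mathfrak a^2y^3z_j\subseteq IM\quad(j=2,4).
$$
Each monomial of degree five in $x,y$ is divisible by $x^3$ or by $y^3$. Since $z_1=z_2$ and $z_3=z_4$, all the generators (4.3) lie in $IM$.

3) The column $\zeta$ of these generators therefore satisfies $(1-Y)\zeta=0$ for some $12\times12$ matrix $Y$ with entries in $I$. So $1-Y$ is singular over $\mathcal U$, although its augmentation is the identity matrix. Hence $\mathcal U$ is not universal.

**Corollary 5.** *The class of Lewin groups is not closed under extensions, even with abelian kernel and free quotient. Moreover, a $0$-Lewin group need not be a Lewin group.*

Indeed, $W$ and the free group are Lewin by [6], whereas $\Gamma_p$ is $0$-Lewin and is not Lewin.

REMARK 2. Theorem 5 shows that the restriction on the characteristic cannot be removed from Theorems 1, 2 and 4. We do not know whether it can be removed from Theorem 3.
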